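\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A Short Proof of the Limit Theorem for Current in SEP]{A Short Proof of the Limit Theorem for Particle Current in the Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vandenberg-Rodes' central limit theorem for the current in the symmetric exclusion process, under its original hypotheses and with its rate of convergence. Cutting time in two writes the current as the inner product of two independent exclusion configurations. The variance then diverges because a product of two negative covariances is positive. The other ingredient, the strong Rayleigh property, is derived from the convexity of a disc.
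\end{abstract}
\maketitle

\section{Introduction}

In the {\it symmetric exclusion process} (SEP), particles move on a countable set $S$ with jump rates $p(x,y)=p(y,x)$, and any jump to an occupied site is suppressed. The standard reference is \cite[Chapter VIII]{liggettbook}. If $S$ is split into two regions, the net number of particles that have passed from the first to the second is called the current. Its mean is a one-particle quantity, but its fluctuations depend on the interaction.

For nearest-neighbor jumps on $\Z$, Gaussian limits for the current and for a tagged particle were found in equilibrium \cite{arratia,demasi,peligrad} and for smooth initial profiles \cite{jara}. Pemantle \cite{pemantle} proposed approaching such questions through negative dependence. This became possible when Borcea, Br\"and\'en and Liggett \cite{bbl} showed that SEP preserves the strong Rayleigh property. Liggett \cite{liggett} deduced a central limit theorem for a step initial condition on $\Z$. Vandenberg-Rodes \cite{vr} then extended it to general state spaces, rates and deterministic initial conditions.

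The proof in \cite{vr} has two parts. The first represents the current of finitely many particles as a shifted sum of independent Bernoulli variables, quoting \cite{bbl}. The second, which is the main work of that paper, shows that the variance diverges. It uses a generator computation for the one-site variances, an integration by parts between two different two-particle semigroups, and Liggett's inequality comparing those semigroups.

In this paper we keep that plan, but replace the second part by a single covariance identity (Lemma \ref{product}). We also prove what is needed from \cite{bbl}, by an argument whose main step takes a few lines (Lemma \ref{swap}). Beyond the stirring construction, the results we quote are the Berry--Esseen inequality, Hurwitz's theorem, and the Lie product formula for matrices.

\section{Particle current}

Let $X_t$ be the Markov chain on $S$ with rates $p(x,y)$, and let $p_t(x,y)=p_t(y,x)$ be its transition function. As in \cite{vr}, we work with Harris' stirring construction and assume that it is well defined. That is, $\sum_y p(x,y)<\infty$ for each $x$, and $X_t$ does not explode.

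Each unordered pair $\{x,y\}$ carries an independent Poisson clock of rate $p(x,y)$, and the contents of $x$ and $y$ are exchanged when it rings. Following the exchanges forward from $x$ gives a copy $\xi_t(x)$ of the chain started at $x$. Following them backward from time $t$ gives the inverse map, so $\xi_t$ is a random permutation of $S$. The exclusion process started from $\eta\in\{0,1\}^S$ is
\[\eta_t(y)=\eta(\xi_t^{-1}(y)).\]
Reflecting the clocks on $[0,t]$ preserves their law and interchanges $\xi_t$ with $\xi_t^{-1}$. This gives the usual self-duality: for $B\subset S$,
\begin{equation}\label{dual}
\big(1_B(\xi_t(x))\big)_{x\in S}\ \text{ has the law of SEP at time $t$, started from $1_B$.}
\end{equation}

Fix a partition $S=A\cup B$, and write $I=\{x:\eta(x)=1\}$. The current from $A$ to $B$ is
\begin{equation}\label{current}
W_t=\sum_{x\in I}\big[1_B(\xi_t(x))-1_B(x)\big].
\end{equation}
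A particle contributes $1$ if it has gone from $A$ to $B$, and $-1$ if it has gone from $B$ to $A$. We assume throughout that
\begin{equation}\label{finite}
\sum_{x\in B}P^x(X_t\in A)<\infty\quad\text{for all }t\geq0.
\end{equation}
By symmetry of $p_t$, this sum equals $\sum_{x\in A}P^x(X_t\in B)$, so (\ref{current}) converges absolutely almost surely. The partition is {\it balanced} if, for some $c>0$ and all $x\in S$,
\begin{equation}\label{balance}
c<\liminf_{t\to\infty}P^x(X_t\in A)\leq\limsup_{t\to\infty}P^x(X_t\in A)<1-c.
\end{equation}
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Vandenberg-Rodes \cite{vr}]\label{main}
Assume (\ref{finite}) and (\ref{balance}), and let $\eta$ be a deterministic configuration with
\begin{equation}\label{holes}
\sup_{t\geq0}\ \E\sum_{x\in I}(1-\eta_t(x))=\infty.
\end{equation}
Then $\Var W_t$ is finite and tends to infinity. Moreover, there is an absolute constant $C$ such that, whenever $\Var W_t>0$,
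\begin{equation}\label{rate}
\sup_{u\in\R}\bigg|P\bigg(\frac{W_t-\E W_t}{\sqrt{\Var W_t}}\leq u\bigg)-\Phi(u)\bigg|\leq\frac{C}{\sqrt{\Var W_t}}.
\end{equation}
In particular, the normalized current converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

The rate is stated in \cite{vr} for the L\'evy metric, which is bounded by the left side of (\ref{rate}).

\section{Negative dependence and SEP}

Let $\HH=\{z\in\C:\im z>0\}$. A polynomial is {\it stable} if it does not vanish when all of its variables lie in $\HH$. A family $(\zeta_x)_{x\in S}$ of $\{0,1\}$-valued random variables is {\it strongly Rayleigh} if the generating polynomial $\E\prod_{x\in T}z_x^{\zeta_x}$ is stable for every finite $T\subset S$. The next two propositions are known from \cite{bbl,liggett}. Both are proved in Section 4.

\begin{prop}\label{sep}
For every deterministic $\eta$ and every $t\geq0$, the family $(\eta_t(x))_{x\in S}$ is strongly Rayleigh.
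\end{prop}

\begin{prop}\label{rayleigh}
Let $(\zeta_x)_{x\in S}$ be strongly Rayleigh. Then
\begin{enumerate}
\item[(a)] $\Cov(\zeta_x,\zeta_y)\leq0$ for $x\neq y$;
\item[(b)] for finite $T$, the sum $\sum_{x\in T}\zeta_x$ is distributed as a finite sum of independent Bernoulli variables.
\end{enumerate}
\end{prop}

By (\ref{dual}), conclusions (a) and (b) hold for the family $1_B(\xi_t(x))$ as well as for $\eta_t(x)$. The growth of the variance will come from the following inequality.

\begin{prop}\label{variance}
Under (\ref{finite}), for every deterministic $\eta$ and all $s,t\geq0$,
\[\Var W_{s+t}\geq\sum_{y\in S}\Var(\eta_s(y))\,P^y(X_t\in A)\,P^y(X_t\in B).\]
\end{prop}

As in \cite{vr}, we first reduce to finitely many particles. Take finite sets $I_n\nearrow I$. Let $\eta^n_t$ and $W^n_t$ be the configuration and the current obtained from the initial condition $1_{I_n}$, using the same clocks.

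\begin{lemma}\label{approx}
For each $t$, $W^n_t\to W_t$ in $L^2$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Put $Y_x=1_B(\xi_t(x))-1_B(x)$ and $m(T)=\sum_{x\in T}\E|Y_x|$. Then $m(S)<\infty$ by (\ref{finite}). The $Y_x$ have nonpositive covariances and $Y_x^2=|Y_x|$, so for finite $T$,
\begin{equation}\label{upper}
\Var\sum_{x\in T}Y_x\leq m(T),\qquad\Big|\E\sum_{x\in T}Y_x\Big|\leq m(T).
\end{equation}
Hence $W^n_t=\sum_{x\in I_n}Y_x$ is Cauchy in $L^2$. Its almost sure limit is $W_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Berry--Esseen inequality \cite[V, Theorem 3]{petrov} concerns a finite sum of independent variables $\beta_j$ with total variance $\sigma^2>0$. It states that the distribution function of the normalized sum is uniformly within $C\sigma^{-3}\sum_j\E|\beta_j-\E\beta_j|^3$ of $\Phi$. For Bernoulli variables $|\beta_j-\E\beta_j|\leq1$, so this bound is at most $C/\sigma$.

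Up to an additive constant, $W^n_t$ is $\sum_{x\in I_n}1_B(\xi_t(x))$. By Proposition \ref{rayleigh}(b), it therefore satisfies (\ref{rate}). By Lemma \ref{approx}, $W_t$ has finite variance and inherits the bound at every continuity point $u$ of its normalized distribution function. Right continuity extends the bound to all $u$.

It remains to see that the variance diverges. Fix $s$ and let $t\to\infty$ in Proposition \ref{variance}. Fatou's lemma and (\ref{balance}) give
\[\liminf_{t\to\infty}\Var W_t\geq c^2\sum_{y\in S}\Var(\eta_s(y)).\]
We evaluate the last sum as in \cite{vr}. Since $\Var(\eta_s(y))=P(\eta_s(y)=1)P(\eta_s(y)=0)$,
\[\sum_{y\in S}\Var(\eta_s(y))=\sum_{y\in S}\sum_{x\in I}\sum_{z\notin I}p_s(x,y)p_s(y,z)
=\sum_{x\in I}\sum_{z\notin I}p_{2s}(x,z)=\E\sum_{x\in I}(1-\eta_{2s}(x)).\]
By (\ref{holes}), the supremum of this over $s$ is infinite.
\end{proof}

Negative correlations make the variance of a sum smaller, which is what makes lower bounds difficult. For an inner product of two independent families they work in our favor. The identity in the next proof is the standard formula for the covariance of products (see \cite{bg}).

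\begin{lemma}\label{product}
Let $(U_y)$ and $(V_y)$ be two finite families of bounded random variables, independent of each other. Suppose that $\Cov(U_x,U_y)\leq0$ and $\Cov(V_x,V_y)\leq0$ for $x\neq y$. Then
\[\Var\sum_yU_yV_y\geq\sum_y\Var(U_y)\Var(V_y).\]
\end{lemma}
\begin{proof}
Write $u_y=\E U_y$ and $v_y=\E V_y$. By independence,
\[\E[U_xV_xU_yV_y]=\big(\Cov(U_x,U_y)+u_xu_y\big)\big(\Cov(V_x,V_y)+v_xv_y\big).\]
Subtract $u_xu_yv_xv_y$ and sum over $x$ and $y$:
\[\Var\sum_yU_yV_y=\sum_{x,y}\Cov(U_x,U_y)\Cov(V_x,V_y)+\Var\sum_yv_yU_y+\Var\sum_yu_yV_y.\]
Every term on the right is nonnegative. Keep only the terms $x=y$ of the first sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variance}]
Write $\xi_{s+t}=\xi'\circ\xi_s$, where $\xi'$ is the stirring permutation built from the clocks in $(s,s+t]$. It is independent of $\xi_s$ and has the law of $\xi_t$. Set
\[U_y=\eta^n_s(y),\qquad V_y=1_B(\xi'(y)).\]
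These two families are independent, and each has nonpositive covariances by (\ref{dual}) and Propositions \ref{sep} and \ref{rayleigh}(a). Sorting the particles by their positions at time $s$ gives
\[W^n_{s+t}+|I_n\cap B|=\sum_{y\in S}U_yV_y.\]
The partial sums of this series lie between $0$ and $|I_n|$. Thus Lemma \ref{product} and bounded convergence yield
\[\Var W^n_{s+t}\geq\sum_{y\in S}\Var(\eta^n_s(y))\,P^y(X_t\in A)\,P^y(X_t\in B).\]
As $n\to\infty$, we have $\eta^n_s(y)\nearrow\eta_s(y)$ for each $y$. Apply Lemma \ref{approx} on the left and Fatou's lemma on the right.
\end{proof}

\section{Strongly Rayleigh random variables}

Here we prove Propositions \ref{sep} and \ref{rayleigh}. A polynomial is {\it multi-affine} if it has degree at most one in each variable. Let $\tau_{xy}$ be the operator that exchanges the variables $z_x$ and $z_y$.

The following lemma is due to Borcea, Br\"and\'en and Liggett \cite{bbl}. Elementary proofs were given by Liggett \cite{liggett} and by Borcea and Br\"and\'en \cite{bb}, both through criteria for the stability of $a+bz+cw+dzw$ in terms of its complex coefficients. We avoid such criteria by normalizing on the diagonal. This leaves only the convexity of a disc, the same fact that underlies Laguerre's classical theorem on polar derivatives.

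\begin{lemma}\label{swap}
If $f$ is multi-affine and stable, then so is $(1-\theta)f+\theta\tau_{xy}f$ for $0\leq\theta\leq1$.
\end{lemma}
\begin{proof}
Fix the other variables in $\HH$, and write $f=f(z,w)$. Fix also $z\in\HH$. The two functions
\[w\mapsto\frac{f(z,w)}{f(z,z)},\qquad w\mapsto\frac{f(w,z)}{f(z,z)}\]
have no zero in $\HH$, and each has the form $1+\lambda(w-z)$. For $\lambda\neq0$, a function of this form vanishes only at $z-1/\lambda$. So, for any $\lambda\in\C$, it has no zero in $\HH$ if and only if
\[|\lambda|^2\im z+\im\lambda\leq0.\]
These $\lambda$ form a disc, which is convex. Hence no convex combination of the two functions has a zero in $\HH$.
\end{proof}

The passage from one exchange to the whole process follows \cite{bbl}. We use Hurwitz's theorem (see \cite{bb}): a locally uniform limit of nonvanishing analytic functions on a connected open subset of $\C^n$ is either nonvanishing or identically zero. A generating polynomial equals $1$ at $(1,\dots,1)$, so it is stable whenever it is a coefficientwise limit of stable multi-affine polynomials.

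\begin{proof}[Proof of Proposition \ref{sep}]
Suppose first that $S$ is finite, and let $f_t=\E\prod_{x\in S}z_x^{\eta_t(x)}$. The monomial $f_0$ is stable. On the finite-dimensional space of multi-affine polynomials, the forward equation and the Lie product formula give
\[f_t=\exp\Big(t\sum_{\{x,y\}}p(x,y)(\tau_{xy}-1)\Big)f_0
=\lim_{k\to\infty}\Big(\prod_{\{x,y\}}e^{(t/k)p(x,y)(\tau_{xy}-1)}\Big)^kf_0.\]
Since $\tau_{xy}^2=1$, we have $e^{r(\tau_{xy}-1)}=(1-\theta)+\theta\tau_{xy}$ with $\theta=(1-e^{-2r})/2$. Each factor therefore preserves stability by Lemma \ref{swap}, and $f_t$ is stable by Hurwitz's theorem. For $T\subset S$, set $z_x=1+i\varepsilon$ for $x\notin T$ and let $\varepsilon\searrow0$. This shows that the generating polynomial on $T$ is stable too.

For infinite $S$, fix a finite $T$, take finite sets $S_k\nearrow S$ containing $T$, and keep only the clocks of pairs inside $S_k$. The backward paths from $T$ at time $t$ visit finitely many sites. Once $S_k$ contains those sites, the restricted process agrees with $\eta_t$ on $T$. The generating polynomials on $T$ thus converge, and Hurwitz's theorem applies again.
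\end{proof}

\begin{proof}[Proof of Proposition \ref{rayleigh}]
(a) Let $r>0$. For $j\in\{x,y\}$, put $m_j=\E\zeta_j$ and $z_j=1-1/(m_j+ir)\in\HH$. As $\zeta_j\in\{0,1\}$, we have $z_j^{\zeta_j}=(ir+m_j-\zeta_j)/(m_j+ir)$. Stability then gives
\[0\neq\E\big[z_x^{\zeta_x}z_y^{\zeta_y}\big]=\frac{\Cov(\zeta_x,\zeta_y)-r^2}{(m_x+ir)(m_y+ir)}.\]
This holds for every $r>0$, so the covariance is not positive.

(b) We repeat the argument of \cite{liggett}. The polynomial $Q(z)=\E z^{\sum_{x\in T}\zeta_x}$ has nonnegative coefficients and no zero in $\HH$. Its zeros are therefore real and nonpositive, say $-a_j$. Since $Q(1)=1$, we get $Q(z)=\prod_j(z+a_j)/(1+a_j)$. This is the generating function of a sum of independent Bernoulli variables with means $1/(1+a_j)$.
\end{proof}

\section{Examples}

1. Proposition \ref{variance} can give the correct order of the variance. Take $S=\Z$, $A=\{x\leq0\}$ and $\eta=1_A$, with translation invariant rates such that
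\[\psi(u):=\sum_np(0,n)(1-\cos nu)\sim a|u|^\alpha\quad\text{as }u\to0,\]
where $a>0$ and $1<\alpha\leq2$. Started from $0$, the walk has characteristic function $e^{-t\psi}$. So $t^{-1/\alpha}X_t$ converges in law to a symmetric stable variable $Z$, and (\ref{balance}) holds. Since $\psi(u)\leq K|u|^\alpha$ for some $K$ and all $u$,
\[\E^0X_t^+=\frac1\pi\int_0^\infty\frac{1-e^{-t\psi(u)}}{u^2}\,du=O(t^{1/\alpha}).\]
The sum in (\ref{finite}) and the expectation in (\ref{holes}) both equal $\E^0X_t^+$, which is finite and tends to infinity. Theorem \ref{main} thus applies, and (\ref{upper}) gives $\Var W_t\leq\E^0X_t^+$. In the other direction, Proposition \ref{variance} with $s=t$ reads
\[\Var W_{2t}\geq\sum_y\big[P^y(X_t\in A)\,P^y(X_t\in B)\big]^2.\]
For $|y|\leq t^{1/\alpha}$, both probabilities are at least $P^0(X_t>t^{1/\alpha})$, which tends to $P(Z>1)>0$. Hence $\Var W_t$ has order $t^{1/\alpha}$. Liggett \cite{liggett} proved this for $\alpha=2$ and suggested it for $\alpha<2$.

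2. Let $S$ be arbitrary, with $\sum_yp(x,y)\leq M$ for all $x$. Then $p_t(x,z)\geq te^{-Mt}p(x,z)$ for $x\neq z$, so (\ref{holes}) holds whenever $\sum_{x\in I}\sum_{z\notin I}p(x,z)=\infty$. For such an initial condition, the current across any balanced partition satisfying (\ref{finite}) is asymptotically normal. The random environment example of \cite{vr} is of this kind.

\end{document}
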